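# Higher order polar duality: vanishing of the defect and automatic reflexivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Piene proved that if a projective variety $X$ is $k$-reflexive, then the polar degrees of order $k$ of its $k$th dual variety are those of $X$ in reverse order, shifted by the $k$th dual defect. We strengthen this in three ways for $k\ge2$. First, the defect of every smooth $k$-regular variety is zero, except for the $k$th Veronese variety, whose $k$th dual is empty. This was known for surfaces, and for toric threefolds when $k=2$. Second, $k$-reflexivity is automatic under mild conditions; one $(k+1)$-regular point is enough. Third, in that case the duality extends to the polar degrees of the $k$th dual variety of every order $j$ with $k/2<j\le k$.

## 1. Introduction

We work over $\mathbb C$. Let $X\subset\mathbb P^n$ be an irreducible nondegenerate variety of dimension $m\ge1$. Let $m_k$ be the dimension of its osculating space $\operatorname{Osc}^k_xX$ at a general point.

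A point $x$ is *$k$-regular* if it is smooth and $\dim\operatorname{Osc}^k_xX=\binom{m+k}{k}-1$. The remaining points form a closed set $\operatorname{Infl}_k(X)$. The variety is *$k$-regular*, or $k$-jet spanned, if this set is empty.

Suppose $m_k<n$. The *$k$th conormal variety* $C_k(X)$ is the closure of the set of pairs $(x,H)$, where $x$ is general and $H$ is a hyperplane containing $\operatorname{Osc}^k_xX$. Its image in the dual space is the *$k$th dual variety* $X^{(k)}$. The *defect* $\delta_k$ is the dimension of a general fibre of
$$q:C_k(X)\longrightarrow X^{(k)}.$$
One always has $C_k(X)\subseteq C_k(X^{(k)})$ [P1], and $X$ is *$k$-reflexive* if equality holds.

Let $\widetilde X\to X$ be a proper birational modification on which the osculating spaces of each order $j\le k$ extend to a quotient bundle $\mathcal P^j$ of $\mathcal O^{n+1}$. Let $h$ be the hyperplane class. By [P2, Theorem 2], the $i$th polar class of order $j$ has degree
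$$d_{j,i}(X)=\int_{\widetilde X}c_i(\mathcal P^j)\,h^{m-i}.$$

### Previous results

The main theorem of [P2] extends the classical duality of polar degrees.

**Theorem** (Piene [P2, Theorem 6]). *If $X$ is $k$-reflexive, then $d_{k,i}(X^{(k)})=d_{k,m-\delta_k-i}(X)$.*

To apply it, one must verify reflexivity and determine $\delta_k$. For $k\ge2$, both reflexivity and the formula can fail (Section 6). To my knowledge, the best general results on these two questions are the following.

* Lanteri and Mallavibarrena [LM2] proved that a $k$-regular **surface** has $\delta_k=0$ unless it is the $k$th Veronese surface.
* Dickenstein, Di Rocco and Piene [DDP] proved the analogous statement for linearly normal **toric threefolds with $k=2$**.
* For $k$-regular $X$, the map $q$ is generically finite if $X$ has a $(k+1)$-regular point. It is birational if the embedding is $(k+1)$-jet ample [LM1], [DDP, §2].
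* Di Rocco, Jabbusch and Lundman [DJL] proved that the $k$th Gauss map of a $k$-regular variety is finite, again with the Veronese exception. Finiteness of the Gauss map does not by itself exclude a positive defect, as the case $k=1$ shows.

Reflexivity is classical for curves with $k=n-1$. Higher duality for scrolls and for selfdual toric varieties is studied in [P1] and [DP]. Birationality results for the related higher order distance correspondence appear in [DRS].

### New results

Write $v_k(\mathbb P^m)$ for the $k$th Veronese variety, and put $\dim\emptyset=-1$.

**Theorem A.** *Let $k\ge2$.*

1. *If $m_k<n$, then $\delta_k\le\dim\operatorname{Infl}_k(X)+1$.*
2. *If $X$ is $k$-regular and $X\ne v_k(\mathbb P^m)$, then $X^{(k)}$ has the expected dimension $n+m-\binom{m+k}{k}$. Moreover, $d_{k,i}(X)>0$ for $0\le i\le m$. In particular, the $k$th jet bundle of $\mathcal O_X(1)$ has $c_m>0$.*

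This settles the classification problem of [LM2] and [DDP] in every dimension and every order $k\ge2$. The statement is false for $k=1$, since the Segre variety $\mathbb P^1\times\mathbb P^{m-1}$ has $\delta_1=m-2$.

**Theorem B.** *Let $k\ge2$, and assume one of the following.*

* **(a)** *$m_{k+1}\ge\binom{m+k+1}{m}-m$. This holds, for example, if $X$ has a $(k+1)$-regular point.*
* **(b)** *$X$ is a general linear projection of a variety with a $(k+1)$-regular point, and $n\ge\binom{m+k}{k}$.*
* **(c)** *$X$ is smooth and linearly normal, $\mathcal O_X(1)$ is a tensor product of $k$ very ample line bundles, and $X\ne v_k(\mathbb P^m)$.*
* **(d)** *$X$ is a linearly normal $k$-regular toric variety, and $X\ne v_k(\mathbb P^m)$.*

*Then $X$ is $k$-reflexive and $q$ is birational. Hence $(X^{(k)})^{(k)}=X$, and*
$$d_{k,i}(X^{(k)})=d_{k,m-i}(X)>0\qquad(0\le i\le m).$$

In (a) and (b), arbitrary singularities are allowed. The bound in (a) is sharp for all $m,k\ge2$ (Example 2). The bound in (b) says exactly that $X^{(k)}$ is nonempty. Proposition 2 gives a necessary and sufficient criterion for $k$-reflexivity of an arbitrary variety.

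For a vector bundle $E$, write $s(E)=c(E^*)^{-1}$.

**Theorem C.** *Let $k\ge2$, suppose $X$ has a $(k+1)$-regular point, and let $k/2<j\le k$. For general $(x,H)\in C_k(X)$,*
$$\operatorname{Osc}^j_HX^{(k)}=(\operatorname{Osc}^{k-j}_xX)^\perp.\tag{1}$$
*Consequently, $(X^{(k)})^{(j)}$ is the closure of the union of the general $(k-j)$th osculating spaces of $X$, and*
$$d_{j,i}(X^{(k)})=\int_{\widetilde X}s_i(\mathcal P^{k-j})\,c_{m-i}(\mathcal P^k).\tag{2}$$
*If $m\ge2$, then (1) fails for every $j$ with $1\le j\le k/2$.*

Since $s_i(\mathcal P^0)=h^i$, Piene's formula for these varieties is the case $j=k$ of (2).

I do not know whether every $k$-regular variety other than $v_k(\mathbb P^m)$ is $k$-reflexive. In that generality, Theorem A gives $\deg(q)\deg X^{(k)}=d_{k,m}(X)$.

## 2. Osculating spaces of the dual variety

Put $L=\mathcal O_X(1)$, and let $V\subset H^0(X,L)$ be the space of linear forms. The symbol $\mathbf P$ denotes spaces of lines, so $Y:=X^{(k)}$ lies in $\mathbf P(V)$.

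For a smooth point $x$, let $K_{j,x}\subset V$ consist of the sections vanishing to order at least $j+1$ at $x$. Thus $\mathbf P(K_{j,x})=(\operatorname{Osc}^j_xX)^\perp$. Where their dimension is minimal, these spaces form a subbundle $K_j$ of $V\otimes\mathcal O$. Put $r=\operatorname{rank}K_k=n-m_k$.

On $\widetilde X$, the bundle $K_j$ extends as the kernel of $V\otimes\mathcal O\to\mathcal P^j$. The projective bundle $p:\widetilde C=\mathbf P(K_k)\to\widetilde X$ maps birationally onto $C_k(X)$. If $\xi$ is the hyperplane class of $\mathbf P(V)$, then
$$p_*\xi^{r-1+i}=c_i(\mathcal P^k),\qquad d_{k,i}(X)=\int_{\widetilde C}h^{m-i}\xi^{r-1+i}.\tag{3}$$
Suppose $\delta_k=0$. Then a general intersection of $m-i$ hyperplanes pulled back from $X$ meets the open subset of $\widetilde C$ on which the map to $Y$ is quasi-finite. Therefore
$$\delta_k=0\ \Longrightarrow\ d_{k,i}(X)>0\ \ (0\le i\le m),\qquad d_{k,m}(X)=\deg(q)\deg Y.\tag{4}$$

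Choose local coordinates $z_1,\dots,z_m$ and a trivialization of $L$. Let $S^j$ be the space of forms of degree $j$. Taking the Taylor term of degree $j$ identifies
$$F_j=K_{j-1,x}/K_{j,x}$$
with a subspace of $S^j$, the *$j$th fundamental form* at $x$. For a form or a space of forms $F$, write $\partial^jF$ for the span of its partial derivatives of order $j$.

We use a classical computation (compare [GH], [P1], [DDI]). A local section $\sigma$ of $K_j$ has an expansion
$$\sigma(a)(z)=f_a(z-a)+O(|z-a|^{j+2}),\qquad f_a\in S^{j+1}.$$
Differentiate in $a$. For $|\alpha|\le j$, this gives
$$\partial^\alpha\sigma(x)\in K_{j-|\alpha|,x},\quad\text{with class }(-1)^{|\alpha|}\partial^\alpha f_x\text{ in }F_{j+1-|\alpha|}.\tag{5}$$
In particular, $\partial F_{j+1}\subset F_j$ at a general point.

Let $K_k$ be a subbundle near $x$, with frame $\sigma_1,\dots,\sigma_r$. Take $s\in K_{k,x}$ and a local section $\sigma$ of $K_k$ with $\sigma(x)=s$. For $1\le j\le k$, define
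$$O^j(x,s)=\big\langle\partial^\alpha\sigma_i(x):|\alpha|\le j-1,\ 1\le i\le r\big\rangle+\big\langle\partial^\alpha\sigma(x):|\alpha|\le j\big\rangle\subset V.$$
By the Leibniz rule, this space does not depend on the choices. It is the span of the derivatives of order at most $j$ of the parametrization
$$(a,\lambda)\longmapsto\sum_i\lambda_i\sigma_i(a)$$
of the affine cone over $Y$. Hence $\mathbf P(O^j(x,s))=\operatorname{Osc}^j_{[s]}Y$ whenever $Y$ is smooth at $[s]$ and $q$ is a submersion at $(x,[s])$.

The following lemma is immediate from (5).

**Lemma 1.** *Let $f\in F_{k+1}$ be the class of $s$. Then $K_{k,x}\subset O^j(x,s)\subset K_{k-j,x}$, and the image of $O^j(x,s)$ in $F_{k+1-j}$ is $\partial^jf$.*

**Proposition 2.** *Let $(x,s)$ be general, and write $O^j=O^j(x,s)$.*

1. *$\delta_k=m-\dim\partial f=m-\dim\partial^kf$.*
2. *$X$ is $k$-reflexive if and only if $K_{1,x}\subset O^k$.*
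3. *If $X$ is $k$-reflexive and has a $2$-regular point, then $q$ is birational and $O^k=K_{0,x}$.*

*Proof.* By Lemma 1, $\dim Y+1=\dim O^1=r+\dim\partial f$. Also $\dim C_k(X)=m+r-1$. This gives the first equality in part 1.

Both $\dim\partial f$ and $\dim\partial^kf$ equal the rank of the pairing $(P,Q)\mapsto PQf$ between homogeneous constant coefficient operators of orders $1$ and $k$. This gives the second equality.

It follows that $\dim O^k=\dim(O^k\cap K_{1,x})+m-\delta_k$. We also have
$$\dim C_k(Y)=\dim Y+n-\dim O^k,\qquad\dim C_k(X)=\dim Y+\delta_k,$$
and $\dim K_{1,x}=n-m$. Therefore
$$\dim C_k(Y)-\dim C_k(X)=\dim K_{1,x}-\dim(O^k\cap K_{1,x}).$$
Both conormal varieties are irreducible, and $C_k(X)\subset C_k(Y)$ because $O^k\subset K_{0,x}$. This proves part 2.

If $X$ is $k$-reflexive, a general fibre of $q$ is a linear space contained in $X$. No line in $X$ passes through a $2$-regular point, since linear forms do not generate $2$-jets on a line. So the general fibre is a point, and $q$ is birational. Parts 1 and 2 then give $O^k=K_{0,x}$. ∎

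**Proposition 3.** *Suppose that $m_k<n$ and that $\partial F_{i+1}=F_i$ at a general point for $2\le i\le k$. Then $X$ is $k$-reflexive. For general $(x,s)$ and $1\le j\le k$, the space $O^j(x,s)$ is the full inverse image of $\partial^jf$ under $K_{k-j,x}\to F_{k+1-j}$.*

*Proof.* Work on a dense open set where all the $K_i$ are subbundles and the hypothesis holds. By (5), for $2\le i\le k$, local sections of $K_i$ and their first derivatives generate $K_{i-1}$ as an $\mathcal O$-module.

By induction and the Leibniz rule, derivatives of order at most $j-1$ of sections of $K_k$ generate $K_{k+1-j}$. Hence $K_{k+1-j,x}\subset O^j(x,s)$. Now apply Lemma 1 and Proposition 2(2). ∎

## 3. Proof of Theorem A

The idea of studying the normal bundle of a contact locus comes from Ein's work on the case $k=1$ [E]. For $k\ge2$, we show that its slopes satisfy incompatible conditions.

We use standard facts about bundles on a smooth complete complex curve $B$ [L, §6.4]. The maximal and minimal Harder–Narasimhan slopes $\mu_{\max}$ and $\mu_{\min}$ are additive under tensor products, and are multiplied by $j$ under $\operatorname{Sym}^j$. A bundle is nef if and only if $\mu_{\min}\ge0$. Subsheaves of trivial bundles have degree at most zero.

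**Lemma 4.** *Let $N$ and $G$ be subbundles of a bundle $P$ on $B$. If $P/N$ is trivial and $G$ is nef, then $P/(N+G)$ is trivial.*

*Proof.* Write $P/N=T\otimes\mathcal O_B$. Let $T'\subset T$ be the smallest subspace such that $G$ maps into $T'\otimes\mathcal O_B$. Each nonzero linear form on $T'$ gives a nonzero map $G\to\mathcal O_B$. The image of this map has nonnegative degree, so the map is surjective. Thus $G\to T'\otimes\mathcal O_B$ is surjective on every fibre. ∎

On a smooth variety $Z$ of dimension $d$, the jet bundle $\mathcal P^k_Z(L)$ has a filtration with quotients $\operatorname{Sym}^j\Omega_Z\otimes L$ for $0\le j\le k$. Hence
$$c_1(\mathcal P^k_Z(L))=\binom{d+k}{k-1}\Big(c_1(\Omega_Z)+\frac{d+1}{k}\,c_1(L)\Big).\tag{6}$$

**Proposition 5.** *Let $k\ge2$ and $m_k<n$, and suppose $U=X\setminus\operatorname{Infl}_k(X)$ is nonempty. For general $[s]\in Y$, the contact locus $\{x\in U:s\in K_{k,x}\}$ contains no complete curve.*

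*Proof.* By generic smoothness, $Y$ is smooth at $[s]$, and $\mathbf P(K_k|_U)\to Y$ is smooth along its whole fibre over $[s]$. This fibre is the contact locus. It is therefore smooth of pure dimension $\delta=\delta_k$.

Suppose a component $Z$ contains a complete irreducible curve, and let $B$ be the normalization of that curve. Let $N$ be the normal bundle of $Z$ in $U$, of rank $c=m-\delta$. We have $\delta\ge1$, and $c\ge1$ because $s\ne0$. Put
$$P=\mathcal P^k_U(L)|_Z,\qquad E=\operatorname{Sym}^kN^*\otimes L\ \subset\ \operatorname{Sym}^k\Omega_U|_Z\otimes L\ \subset\ P.$$

**Step 1: an exact sequence.** The section $s$ vanishes to order at least $k+1$ along $Z$. Its Taylor terms of degree $k+1$ therefore form a section $f$ of $\operatorname{Sym}^{k+1}N^*\otimes L$.

Let $W\subset V$ be the affine tangent space of $Y$ at $[s]$. It has dimension $r+c$. For every $x\in Z$ we have $W=O^1(x,s)$. By Lemma 1, $W/K_{k,x}=\partial f_x$, and this space has dimension $c$.

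Thus $v\mapsto\partial_vf$ embeds $N$ as a subbundle of $E$, and this subbundle is the image of $W\otimes\mathcal O_Z$ in $P$. So $N$ is globally generated, and there is an exact sequence
$$0\longrightarrow N\longrightarrow P\longrightarrow(V/W)\otimes\mathcal O_Z\longrightarrow0.\tag{7}$$

From now on, pull all bundles back to $B$. Set
$$\ell=\deg L>0,\qquad\nu=\deg N,\qquad\kappa=\deg\Omega_Z,$$
$$t=\kappa+\frac{(\delta+1)\ell}{k},\qquad u=\frac{c\ell}{k}-\nu,\qquad\rho=\binom{m+k}{k-1}.$$
The bundle $\mathcal P^k_Z(L)$ is a quotient of $P$, so it is globally generated. Also $\deg\Omega_U=\kappa-\nu$. Applying (6) to $Z$ and to $U$, and using (7), we obtain
$$t\ge0,\qquad\nu=\deg P=\rho\,(t+u).\tag{8}$$

**Step 2: slope inequalities.** Put
$$\mu_+=\mu_{\max}(N),\qquad\mu_-=\mu_{\min}(N)\ge0,\qquad e=\ell-(k-1)\mu_-.$$
We claim that
$$e>0,\qquad\mu_++\mu_-\le e\le-\kappa/\delta.\tag{9}$$
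The inclusion $N\subset E$ gives $\mu_+\le\mu_{\max}(E)=\ell-k\mu_-$. Equivalently, $\mu_++\mu_-\le e$. This shows $e>0$ if $\mu_->0$. If $\mu_-=0$, then $e=\ell>0$.

For the upper bound, let $A\subset N^*$ be the first nonzero term of the Harder–Narasimhan filtration. It is semistable of slope $-\mu_-$. Multiplication defines subbundles
$$G=(\operatorname{Sym}^{k-1}A\cdot N^*)\otimes L,\qquad G'=(\operatorname{Sym}^{k-1}A\cdot\Omega_U)\otimes L$$
of $\operatorname{Sym}^k\Omega_U\otimes L$. Using monomials in a local frame adapted to $A\subset N^*\subset\Omega_U$, one sees that
$$G'\cap E=G,\qquad G'/G\cong\operatorname{Sym}^{k-1}A\otimes\Omega_Z\otimes L.$$

The bundle $G$ is a quotient of $\operatorname{Sym}^{k-1}A\otimes N^*\otimes L$, whose minimal slope is $e-\mu_+\ge0$. So $G$ is nef. By (7) and Lemma 4, $P/(N+G)$ is trivial.

Since $N+G\subset E$, the bundle $G'/G$ injects into $P/(N+G)$. Its slope $e+\kappa/\delta$ is therefore at most zero. This proves (9).

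**Step 3: the case $k\mu_+\le\ell$.** Here $\mu_{\min}(E)=\ell-k\mu_+\ge0$, so $E$ is nef. By Lemma 4, $P/E$ is trivial. Thus
$$\binom{c+k-1}{k-1}u=\deg E=\deg P=\rho\,(t+u).$$
We have $u\ge0$ because $E$ is nef, and $t\ge0$ by (8). Since $k\ge2$, we also have $\rho>\binom{c+k-1}{k-1}$. Hence $t=u=0$. Now (8) gives $\nu=0$, and so $u=c\ell/k>0$, a contradiction.

**Step 4: the case $k\mu_+>\ell$.** By (9) and $t\ge0$, we have $ke\le(\delta+1)\ell/\delta$. Hence
$$\frac{(k-1)\ell}{k}<(k-1)\mu_+\le(k-1)(e-\mu_-)=ke-\ell\le\frac{\ell}{\delta}.$$
So $\delta<k/(k-1)\le2$, which forces $\delta=1$ and $Z=B$.

By (9), $\kappa<0$. Thus $B\cong\mathbb P^1$, $\kappa=-2$, and $\mu_\pm$ are integers. The inequality $t\ge0$ now says $\ell\ge k$, so $\mu_+>1$. Since $\mu_++\mu_-\le e\le2$, we get $\mu_+=2$, $\mu_-=0$ and $\ell=e=2$.

It follows that $k=2$, $t=0$, $u=c-\nu$ and $\rho=m+2$. Equation (8) becomes
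$$c=(m+3)(c-\nu).$$
This is impossible, because $\nu$ is an integer and $0<c<m$. ∎

*Proof of Theorem A.* Put $b=\dim\operatorname{Infl}_k(X)$. Part 1 is trivial if $b=m$. Otherwise, let $Z\subset U$ be a component of a general contact locus. Its closure in $X$ satisfies $\overline Z\setminus Z\subset\operatorname{Infl}_k(X)$.

If $\delta_k\ge b+2$, intersect $\overline Z$ with $\delta_k-1$ general hyperplanes. The result is a complete curve that avoids $\operatorname{Infl}_k(X)$ and hence lies in $Z$. This contradicts Proposition 5 and proves part 1.

Now let $X$ be $k$-regular. If $m_k=n$, then $X=v_k(\mathbb P^m)$: by [FKPT], this is the only $k$-regular $m$-fold in a projective space of dimension $\binom{m+k}{k}-1$. Otherwise, part 1 gives $\delta_k=0$, and (4) completes the proof. ∎

## 4. Proof of Theorem B

In each case we show that $X$ is $k$-reflexive and has a $k$-regular point. Proposition 2(3) then shows that $q$ is birational. The degree formula and positivity follow from Piene's theorem and (4).

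In cases (a), (c) and (d), we prove that at a general point
$$\partial F_{k+1}=S^k.\tag{10}$$
This implies $m_k<n$. Since $\partial F_{i+1}\subset F_i$, it also implies $F_i=S^i$ for all $i\le k$. So the general point is $k$-regular, and Proposition 3 gives reflexivity.

### Case (a)

We have $m_{k+1}=\sum_{i=1}^{k+1}\dim F_i$. The hypothesis therefore implies that $F_{k+1}$ has codimension less than $m$ in $S^{k+1}$.

If (10) fails, some nonzero homogeneous constant coefficient operator $Q$ of order $k$ annihilates $\partial F_{k+1}$. Then $\partial_1Q,\dots,\partial_mQ$ are $m$ independent operators of order $k+1$ that annihilate $F_{k+1}$. This is a contradiction.

### Case (c)

Write $L=L_1\otimes\dots\otimes L_k$. Since $X\ne v_k(\mathbb P^m)$, we may assume that $|L_1|$ embeds $X$ as a nonlinear variety.

A smooth nonlinear projective variety has finite Gauss map [Z, Chapter I]. Hence the quadrics in its second fundamental form $\mathrm{II}$ at a general point have no common singular point [GH]. In other words, $\partial\,\mathrm{II}=S^1$.

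Multiplying sections of the $L_i$ shows that $F_{k+1}\supset\mathrm{II}\cdot S^{k-1}$. For $Q\in\mathrm{II}$ and $g\in S^{k-2}$, Euler's identity gives
$$(m+k)\,Qg=\sum_i\partial_i(z_iQg)\in\partial F_{k+1}.$$
Therefore, for $g'\in S^{k-1}$,
$$g'\,\partial_iQ=\partial_i(Qg')-Q\,\partial_ig'\in\partial F_{k+1}.$$
These products span $S^k$, which proves (10).

### Case (d)

Let $\Pi$ be the smooth lattice polytope of $X$. Restricting $k$-jets to the invariant curves shows that every edge has lattice length at least $k$. Place a vertex at the origin, with edges along $e_1,\dots,e_m$ of lengths $a_1,\dots,a_m$.

At the corresponding fixed point, $F_{k+1}$ is spanned by the monomials $z^v$ with $v\in\Pi\cap\mathbb Z^m$ and $|v|=k+1$. Condition (10) is the surjectivity of the bundle map $K_k\otimes T_X\to\operatorname{Sym}^k\Omega_X\otimes L$, which is an open condition. It therefore suffices to check it at the fixed point. We must show that for each $w\in\mathbb N^m$ with $|w|=k$, some $w+e_i$ lies in $\Pi$.

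Write $j\sim j$ if $a_j=k$. For $i\ne j$, write $i\sim j$ if the $2$-face along $e_i,e_j$ is the triangle $\operatorname{conv}(0,ke_i,ke_j)$.

*Claim: if $i\not\sim j$, then $ke_j+e_i\in\Pi$.*

This is clear for $i=j$. For $i\ne j$, consider the $2$-face along $e_i,e_j$. By smoothness, its second edge at the vertex $a_je_j$ has primitive direction $e_i-\tau e_j$ for some $\tau\in\mathbb Z$. That edge has length at least $k$ and stays in the positive quadrant, so $k\tau\le a_j$.

The face contains $e_i$ and $(a_j-\tau)e_j+e_i$. It is thus enough to have $a_j-\tau\ge k$. This holds if $\tau\le0$. If $\tau\ge2$, then $a_j-\tau\ge(k-1)\tau\ge k$. If $\tau=1$, it holds unless $a_j=k$, and in that case $i\sim j$. The claim follows.

The relation $\sim$ is symmetric and transitive. Indeed, suppose $i\sim j\sim l$ with distinct indices. In the corresponding $3$-face, the edges at $ke_j$ lead to $0$, $ke_i$ and $ke_l$. So that face lies in $\{|v|\le k\}$ and is a simplex, giving $i\sim l$. The cases with repeated indices are immediate.

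Thus $\sim$ partitions $\{j:a_j=k\}$ into classes $J_1,\dots,J_p$. No class is all of $\{1,\dots,m\}$, since the same argument would then give $\Pi=\operatorname{conv}(0,ke_1,\dots,ke_m)$, the Veronese case.

Consider the polytope
$$\Pi'=\Big\{v\in\mathbb R_{\ge0}^m:\ |v|=k+1,\ \ \sum_{j\in J_b}v_j\le k\ \text{ for }1\le b\le p\Big\}.$$
Since $2k>k+1$, at most one of the last $p$ inequalities is an equality at any point. Every vertex of $\Pi'$ therefore has the form $ke_j+e_i$ with $i\not\sim j$. By the claim, $\Pi'\subset\Pi$.

If the support of $w$ lies in a class $J_b$, choose $i\notin J_b$. Otherwise choose any $i$. Then $w+e_i\in\Pi'$, as required.

### Case (b)

Here (10) can fail, since $F_{k+1}$ may have dimension one. We apply Proposition 2 directly, using two lemmas. The first is the well-known maximal rank property of general catalecticants.

**Lemma 6.** *If $k/2<j\le k$, a general $f\in S^{k+1}$ satisfies $\partial^jf=S^{k+1-j}$. Equivalently, no nonzero homogeneous constant coefficient operator of order at most $(k+1)/2$ annihilates a general $f$.*

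*Proof.* The condition is open, so one example suffices. Put $d=k+1-j\le j$, and choose linear forms $l_b$ whose $d$th powers are a basis of $S^d$. Their $j$th powers are independent, as one sees by differentiating a relation $j-d$ times in a general direction.

So there are operators $Q_b$ of order $j$ whose symbols satisfy $Q_b(l_b)=1$ and $Q_b(l_{b'})=0$ for $b'\ne b$. For $f=\sum l_b^{k+1}$, the form $Q_bf$ is a nonzero multiple of $l_b^d$. ∎

For a power series $\Phi(a,z)$, let $\mathsf M(\Phi)$ be the square matrix of coefficients of $a^\alpha z^\beta$ with $1\le|\alpha|,|\beta|\le k$.

**Lemma 7.** *There is a polynomial map $a\mapsto g_a\in S^{k+1}$ such that $\mathsf M\big(g_a(z-a)\big)$ is invertible.*

*Proof.* After replacing $a$ by $-a$, we may work with $g_a(z+a)$. Let $D_d$ be the space of real homogeneous constant coefficient operators of order $d$, and put $D=D_1\oplus\dots\oplus D_k$. We need a polynomial $\Phi=g_a(z+a)$ for which the bilinear form
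$$\langle P,Q\rangle_\Phi=P(\partial_a)Q(\partial_z)\Phi\,\big|_{a=z=0}$$
is nondegenerate on $D$.

Put $d_0=\lceil(k+1)/2\rceil$ and $D^+=D_{d_0}\oplus\dots\oplus D_k$. Choose a general real $f\in S^{k+1}$. For $\Phi_0=f(z+a)$, the bilinear form is symmetric, with radical $I=\{P\in D:Pf=0\}$. By Lemma 6, $I\subset D^+$.

Next choose real linear forms $l_b$ whose $d$th powers span $S^d$ for all $d\le k$. For $d_0\le d\le k$, set
$$\Psi_d=\sum_b l_b(a)^{2d-k-1}\,l_b(z+a)^{k+1}.$$
This polynomial is homogeneous of degree $2d$, so its form pairs $D_i$ with $D_{i'}$ only when $i+i'=2d$. Its component of bidegree $(d,d)$ is $\binom{k+1}{d}\sum_b l_b(a)^dl_b(z)^d$. Hence, on $D_{d_0}\oplus\dots\oplus D_d$, its form has only the block $D_d\times D_d$, and that block is positive definite.

Choose $t_{d_0},\dots,t_k>0$ successively, each sufficiently large. Then $\Psi=\sum t_d\Psi_d$ satisfies $\langle P,P\rangle_\Psi>0$ for all nonzero $P\in D^+$. In particular, its form is nondegenerate on $I$.

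Let $I'$ be a complement of $I$ in $D$. The determinant of the form attached to $\Phi_0+\eta\Psi$ is
$$\eta^{\dim I}\det\big(\langle\,,\rangle_{\Phi_0}|_{I'}\big)\det\big(\langle\,,\rangle_\Psi|_I\big)+O(\eta^{\dim I+1}).$$
This is nonzero for small $\eta\ne0$, and $\Phi_0+\eta\Psi$ has the required shape. ∎

We now prove case (b). Let $X_0$ be the variety being projected, and let $V$ and $K_j$ refer to $X_0$. Put $R=\binom{m+k}{k}$. The projection is given by a general subspace $V'\subset V$ of dimension $n+1\ge R+1$. It is birational onto $X$, because $n\ge m+1$. We may therefore compute on $X_0$ with the spaces $K'_{j,x}=K_{j,x}\cap V'$.

*A section with independent derivatives.* Centre the coordinates at a $(k+1)$-regular point of $X_0$. Near this point, the leading term map $K_k\to S^{k+1}\otimes\mathcal O$ is surjective. Choose a holomorphic splitting $\Theta_a:S^{k+1}\to K_{k,a}$.

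With $g$ as in Lemma 7, put $\sigma_\varepsilon(a)=\Theta_a(g_{a/\varepsilon})$. As $\varepsilon\to0$,
$$\varepsilon^{-k-1}\sigma_\varepsilon(\varepsilon a)(\varepsilon z)\longrightarrow g_a(z-a)$$
coefficientwise. This rescaling only multiplies rows and columns of $\mathsf M$ by nonzero scalars. So for small $\varepsilon\ne0$, the section $\sigma=\sigma_\varepsilon$ of $K_k$ has invertible matrix $\mathsf M(\sigma(a)(z))$. In other words, the vectors $\partial^\alpha\sigma(0)$ with $1\le|\alpha|\le k$ give a basis of $K_{0,0}/K_{k,0}$.

*One good subspace.* Choose $V'$ of dimension $n+1$ containing the $R$ vectors $\partial^\alpha\sigma(0)$ with $|\alpha|\le k$, together with a section that does not vanish at $0$. Then $V'$ generates $k$-jets near $0$.

The Taylor polynomial of $\sigma$ of degree $k$ takes values in $V'$. The $k$-jet at the point $a$ of its value at $a$ is $O(|a|^{k+1})$. Since $V'$ generates $k$-jets, we can correct this polynomial by a $V'$-valued term of order $O(|a|^{k+1})$ to obtain a section of $K'_k$. The corrected section has the same derivatives at $0$ as $\sigma$ up to order $k$. Hence the space $O^k(0,\sigma(0))$, computed for $V'$, is all of $K'_{0,0}$.

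*The general subspace.* Consider the triples $(V',x,s)$ such that $x$ is smooth, $V'$ generates $k$-jets at $x$, and $s\in K'_{k,x}$. They form a vector bundle over an open subset of $\operatorname{Gr}(n+1,V)\times X_0$, and hence an irreducible variety.

On this variety $\dim O^k(x,s)$ is lower semicontinuous. We have found a triple where it takes its largest possible value $n$. So $O^k(x,s)=K'_{0,x}$ for general $V'$ and general $(x,s)$. By Proposition 2(2), $X$ is $k$-reflexive, and its general point is $k$-regular. This completes the proof of Theorem B. ∎

## 5. Proof of Theorem C

At a general point, $F_i=S^i$ for $i\le k+1$. So the class $f$ of a general $s\in K_{k,x}$ is a general form of degree $k+1$. By Proposition 3, equation (1) holds if and only if $\partial^jf=S^{k+1-j}$.

For $j>k/2$, this is Lemma 6. For $j\le k/2$ and $m\ge2$, it fails because
$$\dim\partial^jf\le\dim S^j<\dim S^{k+1-j}.$$

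Now let $j>k/2$. The description of $(X^{(k)})^{(j)}$ follows from (1) by taking annihilators.

By Theorem B(a), the morphism $\widetilde C\to Y$ is birational. By (1), the subbundle $p^*K_{k-j}\subset V\otimes\mathcal O_{\widetilde C}$ extends the family of affine $j$th osculating spaces of $Y$. Its dual is therefore the $j$th osculating bundle of $Y$ on the model $\widetilde C$.

We have $c(K_{k-j}^*)=s(\mathcal P^{k-j})$ and $\dim Y=m+r-1$. By (3),
$$d_{j,i}(Y)=\int_{\widetilde C}p^*s_i(\mathcal P^{k-j})\,\xi^{m+r-1-i}=\int_{\widetilde X}s_i(\mathcal P^{k-j})\,c_{m-i}(\mathcal P^k).\qquad∎$$

## 6. Examples

**Example 1.** Let $X=v_d(\mathbb P^m)$ with $d>k\ge2$. Then $X^{(k)}$ is the variety of hypersurfaces of degree $d$ with a point of multiplicity greater than $k$. Put $R_a=\binom{m+a}{a}$. Taking partial derivatives of order $a$ gives $\mathcal P^a\cong\mathcal O(d-a)^{\oplus R_a}$ for $a\le d$. For $k/2<j\le k$ and $0\le i\le m$, Theorem C yields
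$$d_{j,i}(X^{(k)})=\binom{R_{k-j}+i-1}{i}\binom{R_k}{m-i}(d-k+j)^i(d-k)^{m-i}.$$

In the next two examples, $m,k\ge2$, and $X$ is the closure of the image of $\mathbb C^m$ under a space $V$ of polynomials.

**Example 2: the bound in Theorem B(a) is sharp.** Let $V$ consist of the polynomials $g$ of degree at most $k+1$ for which $\partial_1^kg$ is constant. It contains all polynomials of degree at most $k$, and
$$m_{k+1}=\binom{m+k+1}{m}-m-1.$$
Every $K_{k,x}$ lies in the hyperplane $\{\partial_1^kg=0\}$ of $V$, and hence so does $O^k(x,s)$. But $(z_1-x_1)^k\in K_{0,x}$ does not lie in this hyperplane. By Proposition 2(3), $X$ is not $k$-reflexive.

**Example 3: $k$-regularity at a general point is not enough.** Let $V$ be spanned by $z_1^{k+1}$ and all polynomials of degree at most $k$. Every point of $\mathbb C^m$ is $k$-regular, and $K_{k,x}$ is spanned by $(z_1-x_1)^{k+1}$.

So $X^{(k)}$ is a rational normal curve of degree $k+1$, and the general contact locus is $v_k(\mathbb P^{m-1})$. Thus $\delta_k=m-1$, which shows that Theorem A needs a hypothesis on $\operatorname{Infl}_k(X)$. Moreover, (3) gives
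$$d_{k,m-\delta_k}(X)=(k+1)k^{m-1}\ne\deg X^{(k)}.$$
So Piene's formula does not hold for arbitrary varieties.
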